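# Wetting and drying thresholds of active Brownian particles on a thin membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate where, and how, a phase-separated fluid of active Brownian particles wets a thin repulsive membrane. The noise-free kinetic equation of these particles obeys two exact balance laws that require no closure of the angular hierarchy. To leading order in the membrane thickness, and for any barrier shape and height, they give the wetting threshold in closed form. The liquid film unbinds continuously in both 2d and 3d. Near the bulk critical point there is also a continuous drying transition at nonzero barrier height. Both thresholds depend on the mean density even in an infinitely long system, so Young's equation cannot locate them. For particles with two orientations we treat rectangular barriers of any thickness, and find that changing the amount of liquid can send the threshold to infinity.

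---

Swimming cells and self-propelled colloids collect on surfaces that repel them [1]. The dense layers they form invite comparison with equilibrium wetting. There, a liquid at coexistence with its vapor spreads over a wall once the surface tensions satisfy $\gamma_{\rm wg}=\gamma_{\rm wl}+\gamma_{\rm lg}$, the zero-angle limit of Young's equation [2]. The film may thicken continuously (critical wetting) or by a jump (first-order wetting). In either case the threshold is a property of the wall and the two phases. It does not depend on how much of each phase the container holds.

Active Brownian particles (ABPs) have their own liquid-gas coexistence, motility-induced phase separation (MIPS) [3]. Turci and Wilding [4] simulated ABPs in a periodic box containing a penetrable repulsive barrier. On raising the barrier, they saw the liquid slab move from one side of it to a symmetric position, and they identified this with wetting by means of Young's equation. The change looked continuous in 2d and first order in 3d, and weak barriers in 2d gave hints of critical drying. Droplets have since been simulated [5], and steady flows have been shown to enter the force balance at their contact lines [6].

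The closest theoretical work is that of Grodzinski, Cates and Jack [7,8], who solved numerically the hydrodynamic equation of a 2d active lattice gas. They found critical wetting, drying only at zero barrier height, and a spontaneous ratchet current in the asymmetric state. They derived a sum rule for that current and the instability threshold of a phenomenological pump model. They also noted small shifts of the transition line with mean density in their finite systems. These studies give no formula for the wetting threshold of the particles, and they infer the order of the transition from numerical data.

In this Letter we derive both, for the mean-field kinetic equation of ABPs with continuous orientations in 2d and 3d. We show that the ratchet current shifts the threshold by an amount that depends on the liquid fraction. The shift survives in an infinitely long system, although the current itself vanishes there.

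Our model describes planar profiles on a periodic interval of length $L$. Let $n$ be the $x$ component of the unit orientation vector, $\langle\cdot\rangle$ the uniform average over orientations, and $f(x,n,t)$ the distribution. The density $\rho=\langle f\rangle$ is scaled so that crowding stops the particles at $\rho=1$. With primes denoting $\partial_x$,

$$
\partial_t f=-j'+\mathcal Lf,\qquad j=-f'+(1-\rho)\,f\,({\rm Pe}\,n-V').\tag{1}
$$

Here $\mathcal L$ is the rotational Laplacian in $d$ dimensions divided by $d-1$, so that $\mathcal Ln=-n$. Time is measured in units of the persistence time $\tau$ and length in units of $\sqrt{D_t\tau}$, where $D_t$ is the translational diffusivity. The swimming speed in these units is Pe. We write

$$
\lambda={\rm Pe}^2/d,\qquad q=\rho(1-\rho),\qquad u=-\ln(1-\rho).
$$

For $V=0$, Eq. (1) is the kinetic equation of Bialké, Löwen and Speck [9]. With two orientations $n=\pm1$, a case we label $d=1$, it is the exact hydrodynamic limit of the lattice gas of Ref. [10]. Crowding reduces the response to the barrier by a factor $1-\rho$, as in Ref. [7], whose model otherwise has different transport coefficients.

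The membrane is $V(x)=\varepsilon U(x/w)$, where $U\ge0$ is even, bounded and supported in $[-1,1]$. This includes the cosine hump of Ref. [4]. The control parameters are $\lambda$, the barrier strength $\varepsilon$ and the mean density $\bar\rho$.

Our analysis rests on pairing each orientation with its mirror image, a device familiar from reciprocity in linear transport theory [11]. Write $g^*(n)=g(-n)$ and $\tilde g=g-\langle g\rangle$, and define

$$
B=\langle ff^*\rangle,\qquad P=u+{\rm Pe}\langle nj\rangle,\qquad C=B+\langle\tilde j^*\mathcal L^{-1}\tilde j\rangle .
$$

Because $\langle nff^*\rangle=0$, self-propulsion drops out of the equation for $C$. Every steady state, with particle current $J=\langle j\rangle$, then obeys

$$
P'=-\frac{J}{1-\rho}-\rho V',\qquad \tfrac12C'=-\rho J-(1-\rho)BV'.\tag{2}
$$

These identities and the results below are derived in the Supplemental Material (SM). Integration around the system gives

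$$
J\oint\frac{dx}{1-\rho}=F_1\equiv-\int\rho V'dx,\qquad
J\oint\rho\,dx=F_2\equiv-\int(1-\rho)BV'dx.\tag{3}
$$

The first relation is the force balance of Ref. [8]. The second is what makes the problem solvable.

Without a membrane, $P$ and $C$ are constant across a stationary interface. The gas and liquid densities $\rho_-<\rho_+$ therefore have equal values of

$$
u+\lambda q\qquad\text{and}\qquad \rho^2+\lambda q^2.\tag{4}
$$

Coexistence requires $\lambda>8$, and then $\rho_-<3/4<\rho_+$ and $q_->q_+$. Thus the binodal found in Ref. [10] for two orientations also holds for ABPs. The second condition agrees with the density ratio known for ideal ABPs in an activity gradient [12].

We make one assumption, which concerns only the membrane-free fluid: MIPS takes its usual form. For $\rho_-<\bar\rho<\rho_+$ and large $L$, there is a mirror-symmetric steady slab with monotonic interfaces. It is linearly stable at fixed mass apart from translation, and its tails follow the slowest-decaying spatial mode. We do not prove this, and we will not need the interface profile itself.

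We take $w\to0$ at fixed $\varepsilon$, and then $L\to\infty$. A thin membrane is a small perturbation even when it is high, and it enters through two integrals,

$$
R=\int(e^V-1)\,dx,\qquad G(\rho)=\int\frac{e^V-1}{1+(1-\rho)(e^V-1)}\,dx.\tag{5}
$$

Here $R$ measures its resistance to crossing, and $qG$ is the mass it expels. To first order in $w$, the center $X$ of the slab drifts according to

$$
\zeta\dot X=G\rho'D,\qquad D=B+\bar q-\Big(1+\frac RG\Big)k,\qquad k=\frac{(1-\rho)B'}{2\rho'}.\tag{6}
$$

The fields are those of the free slab at the position of the membrane, and $\zeta\propto L$ is a positive friction. The only global quantity in $D$ is

$$
\bar q=\frac{\oint\rho\,dx}{\oint(1-\rho)^{-1}dx}\;\xrightarrow{L\to\infty}\;
\frac{\varphi\rho_++(1-\varphi)\rho_-}{\varphi/(1-\rho_+)+(1-\varphi)/(1-\rho_-)},\tag{7}
$$

where $\varphi=(\bar\rho-\rho_-)/(\rho_+-\rho_-)$ is the liquid fraction. As $\varphi$ rises from 0 to 1, $\bar q$ falls strictly from $q_-$ to $q_+$.

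Equation (6) has three kinds of fixed point. In the wet state the membrane is at the center of the liquid, which is stable if $D<0$ there. In the dry state it is at the center of the gas, which is stable if $D>0$ there. A partially wet state has an interface pinned where $D=0$.

Deep in either phase $B\to\rho_\pm^2$ and $k\to q_\pm$, so the unknown profile drops out. The wetting threshold $\varepsilon_+$ and the drying threshold $\varepsilon_-$ are given by

$$
\boxed{\;1+\frac{R}{G(\rho_\pm)}=\frac{\rho_\pm^2+\bar q}{\rho_\pm(1-\rho_\pm)}\;}\tag{8}
$$

This is our main result. Dimensionality enters it only through $\lambda$. For a rectangular barrier ($U=1$) it becomes

$$
\varepsilon_\pm=2\ln\frac{\rho_\pm}{1-\rho_\pm}+\ln\Big(1+\frac{\bar q-q_\pm}{\rho_\pm^3}\Big).\tag{9}
$$

For every barrier shape and every $\lambda>8$ there is exactly one wetting threshold $\varepsilon_+>0$. A drying threshold $0<\varepsilon_-<\varepsilon_+$ exists if and only if

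$$
\rho_-^2+\bar q>2q_-.\tag{10}
$$

This holds at all liquid fractions when $\rho_-\ge2/3$, and so near the bulk critical point. It fails when $\rho_-\le1/2$. In that case an arbitrarily weak barrier pins the liquid, as was seen in Ref. [7].

The order of the transitions is fixed by the next term in the tail,

$$
D\simeq D_\pm(\varepsilon)+\alpha_\pm(\rho-\rho_\pm),\tag{11}
$$

where $D_\pm$ decreases through zero at $\varepsilon_\pm$. In the SM we show that $\alpha_\pm>0$ in both 2d and 3d, keeping all angular harmonics. A stable pinned interface therefore unbinds continuously at each threshold. Below $\varepsilon_+$, the thickness $\ell$ of the thin film and the ratchet current behave as

$$
\ell\simeq-\kappa^{-1}\ln(\varepsilon_+-\varepsilon),\qquad
|J|\simeq\frac{\bar q\,G\,\kappa}{\bar\rho L}\,\frac{D_+}{\alpha_+}\propto\frac{\varepsilon_+-\varepsilon}{L},\tag{12}
$$

where $\kappa^{-1}$ is the decay length in the liquid. For $d=1$ we also show that the pinned state is unique up to reflection, so there is no hysteresis. For continuous orientations we have not excluded further pinned states away from the unbinding branch.

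The same expansion gives the finite-size form of the asymmetry $\mathcal A$ used as the order parameter in Ref. [4]. For $\varphi\le1/2$ this is $\mathcal A\simeq2|X|/(\varphi L)$. If $\varepsilon_L$ is the threshold at length $L$, then

$$
\varepsilon_L-\varepsilon\propto e^{-\kappa\varphi L/2}\big[\cosh(\kappa\varphi L\mathcal A/2)-1\big].\tag{13}
$$

This joins the square-root onset and the logarithmic growth observed in Ref. [7]. It also shows that $\mathcal A$ reaches any fixed value below 1 within a window that is exponentially narrow in $L$.

After a quench to $\varepsilon>\varepsilon_+$, Eq. (6) gives $\dot\ell\propto e^{-\kappa\ell}/L$. Hence $\ell\simeq\kappa^{-1}\ln(t/L)$, and $\mathcal A(t)$ appears to stall. A sharp jump in $\mathcal A$ and a plateau after a quench, two of the signs of first-order behavior reported in 3d [4], can thus both occur at a continuous transition.

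We now turn to the dependence on composition. The quantity that vanishes at wetting can be written

$$
D_+=\rho_+^2-\frac RG\,q_++\theta\,(q_--q_+),\tag{14}
$$

where $\theta$ is the share of the total resistance $\oint dx/(1-\rho)$ that lies in the gas. The first two terms quantify the competition between depletion and accumulation proposed in Ref. [4].

The third term has no equilibrium counterpart. An interface at distance $\ell$ turns the membrane into a pump with $F_1\sim e^{-\kappa\ell}$. The current is of order $1/L$, but the pressure drop is not small in $L$, and it is divided between gas and liquid in proportion to their resistances. The part felt by the film decays with $\ell$ exactly as its direct interaction with the membrane does, so it shifts the threshold.

It follows that $\varepsilon_+$ decreases strictly with $\varphi$. Adding particles can cause wetting without changing the membrane or either coexisting phase. No relation between tensions determined by the membrane and those phases can therefore locate the symmetry change.

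The effect is not confined to thin membranes. For $d=1$ and a rectangular barrier of any thickness, we find exactly where the wet state acquires a static symmetry-breaking mode. For $L\to\infty$ the condition is

$$
Z(\varepsilon,w)=\bar q,\tag{15}
$$

where $Z$ is an explicit function of the fields at the face of the membrane, Eq. (S11). Letting $w\to0$ recovers Eq. (8), now with the limits taken in the opposite order. At every thickness, $Z=q_+$ when $\varepsilon=2\ln[\rho_+/(1-\rho_+)]$. As $\varepsilon\to\infty$, $Z$ tends to a finite value, Eq. (S13), which can lie between $q_+$ and $q_-$.

As an example take $\lambda\approx11.41$, for which $\rho_-\approx0.463$ and $\rho_+\approx0.940$. For a thin rectangular barrier, Eq. (9) rises from 5.52 to 5.72 as $\varphi$ falls from 1 to 0. For $w=1$, Eq. (15) is again met by $\varepsilon\approx5.52$ as $\varphi\to1$, but by arbitrarily large $\varepsilon$ as $\varphi$ approaches $0.048$.

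In conclusion, two balance laws determine the wetting and drying thresholds of ABPs on a thin membrane and show that the unbinding is continuous in 2d and 3d. The thresholds depend on the whole circuit through which the ratchet current returns. Our calculation is planar and noise-free, so it does not describe the bubbles seen in 2d, nor does it settle the order of the transition for the particles simulated in Ref. [4]. It does suggest a direct test in those simulations: measure the threshold at two liquid fractions and check whether the difference persists as the box is lengthened.

## Supplemental Material

### Balance laws and bulk coexistence

Let $m=\langle nf\rangle$. Averaging the flux in Eq. (1) against $1$ and against $f^*$ gives, at all times,

$$
\frac{J}{1-\rho}=-u'+{\rm Pe}\,m-\rho V',\qquad
\langle f^*j\rangle=-\tfrac12B'-(1-\rho)BV'.\tag{S1}
$$

The second relation uses $\langle f^*f'\rangle=B'/2$ and the fact that $nff^*$ is odd in $n$.

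In a steady state $j'=\mathcal Lf$. Hence $J$ is constant and $\langle nj\rangle'=-m$, which gives the first of Eqs. (2). The operator $\mathcal L$ is self-adjoint, commutes with $*$, and is invertible on functions of zero mean. Since $\mathcal L^{-1}\tilde j'=\tilde f$,

$$
\tfrac12\langle\tilde j^*\mathcal L^{-1}\tilde j\rangle'=\langle\tilde f^*\tilde j\rangle=\langle f^*j\rangle-\rho J .
$$

With Eq. (S1) this gives the second of Eqs. (2).

For $V=0$, Eq. (3) forces $J=0$. In a uniform phase $f=\rho$ and $j={\rm Pe}\,qn$, and $\langle n^2\rangle=1/d$, so $P$ and $C$ take the values in Eq. (4). Along the family of uniform states,

$$
dC=2q\,dP=\frac2\lambda(P-u)\,dP,\qquad \frac{dP}{du}=1+\lambda(1-\rho)(1-2\rho).
$$

Equality of $P$ and $C$ is therefore the equal-area construction on $P(u)$. The slope is negative on an interval centered on $\rho=3/4$ precisely when $\lambda>8$. The construction then has a unique solution, with $dP/du>0$ in both phases. Equality of $P$ gives $\lambda(q_--q_+)=u_+-u_->0$.

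To solve it, put $1-\rho_\pm=S(1\mp z)$ and $\Delta=u_+-u_-=2\,{\rm artanh}\,z$. The conditions are $\lambda(q_--q_+)=\Delta$ and $\rho_+^2-\rho_-^2=\Delta(q_++q_-)$, whence

$$
S=\frac{\Delta-2z}{\Delta(1+z^2)-2z},\qquad \lambda=\frac{\Delta}{2Sz(1-2S)}.\tag{S2}
$$

The example in the main text is $z=4/5$.

### Drift of the slab

Introduce $\mu=\ln[\rho/(1-\rho)]+V$ and $\psi=f/\rho$. Equation (1) becomes

$$
\mu'={\rm Pe}\langle n\psi\rangle-\frac Jq,\qquad
\psi'=(1-\rho)\psi({\rm Pe}\,n-\mu')-\frac j\rho,\qquad
j'=\rho\mathcal L\psi-\partial_t(\rho\psi).\tag{S3}
$$

The potential now appears only through $\rho=1/(1+e^{V-\mu})$, without derivatives. This form also defines the model for discontinuous $V$, with $\mu$, $\psi$ and $j$ continuous.

At fixed $\varepsilon$ the membrane changes the coefficients of Eq. (S3) by a bounded amount on an interval of length $2w$. It is thus a regular perturbation of order $w$. By the assumed stability, $(\mu,\psi,j)$ stay within $O(w)$ of a free slab $f_s(x-X)$, with $\dot X=O(w)$. As in kink dynamics [13], the velocity follows from a solvability condition. Here the balance laws supply that condition explicitly.

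*Friction.* Integrate Eqs. (S1) around the system. The total polarization $\oint m\,dx$ decays as $e^{-t}$ and may be dropped. Using $\mathcal L\tilde f=\partial_t\tilde f+\tilde j'$, we obtain

$$
\oint\frac{J\,dx}{1-\rho}=F_1,\qquad
\oint\big[\rho J+\langle\tilde j^*\mathcal L^{-1}\partial_t\tilde f\rangle\big]dx=F_2 .
$$

To first order $\partial_tf=-\dot Xf_s'$, so $J=J_0+\dot X\rho$ with $J_0$ uniform. An integration by parts turns the angular average into $\dot X\langle\tilde f\tilde f^*\rangle=\dot X(B-\rho^2)$. Therefore

$$
J_0\oint\frac{dx}{1-\rho}+\dot X\oint\frac{\rho\,dx}{1-\rho}=F_1,\qquad
J_0\oint\rho\,dx+\dot X\oint B\,dx=F_2 .
$$

Eliminating $J_0$ gives

$$
\zeta\dot X=\bar qF_1-F_2,\qquad \zeta=\oint(\rho-B-\bar q)\,dx.\tag{S4}
$$

For large $L$, $\zeta/L\to\varphi q_++(1-\varphi)q_--\bar q$. Now $\bar q=\theta q_-+(1-\theta)q_+$, and $\theta<1-\varphi$ because the liquid has the larger resistance per unit length. Hence $\zeta>0$.

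*Forces.* Let $\hat\rho=1/(1+e^{-\mu})$, which equals $\rho$ outside the membrane, and define $\hat u$ and $\hat q$ from it. Put $b=\langle\psi\psi^*\rangle$ and $g=\langle\psi^*j\rangle$. From $\rho'=q(\mu'-V')$ and $\hat\rho'=\hat q\mu'$,

$$
-\rho V'=(u-\hat u)'+(\hat\rho-\rho)\mu',
$$

$$
-(1-\rho)BV'=b\big[\tfrac12(\rho^2-\hat\rho^2)'+(\hat\rho\hat q-\rho q)\mu'\big].
$$

Equation (S3) gives $b'/2=-(1-\rho)b\mu'-g/\rho$. Integrating by parts, we find the exact expressions

$$
F_1=\int(\hat\rho-\rho)\mu'\,dx,\qquad
F_2=-\int(\hat\rho-\rho)\Big[\hat\rho^2b\mu'+\Big(1+\frac{\hat\rho}\rho\Big)g\Big]dx.\tag{S5}
$$

The integrands vanish outside the membrane. With an error $O(w^2)$, we may replace $\hat\rho$, $b$, $g$ and $\mu'$ by their free-slab values at $x=0$. In the free slab $\mu'=\rho'/q$, and Eq. (S1) gives $g=-B'/(2\rho)=-k\mu'$.

Since $\hat\rho/\rho=1+(1-\hat\rho)(e^V-1)$, the remaining integrals are

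$$
\int(\hat\rho-\rho)\,dx=\hat qG,\qquad \int(\hat\rho-\rho)\frac{\hat\rho}{\rho}\,dx=\hat qR .
$$

In terms of free-slab fields, then,

$$
F_1=G\rho',\qquad F_2=\rho'\,[(G+R)k-GB].\tag{S6}
$$

Equations (S4) and (S6) give Eq. (6). In a steady state Eq. (3) gives $J=\bar qG\rho'/(\bar\rho L)$.

### Tails of the interface

Linearize the steady equation about a coexisting density, $f=\rho+\chi(n)e^{\kappa x}$. Expand $\chi=\sum_l\chi_lY_l$ in orthonormal harmonics, which satisfy $\mathcal LY_l=-\nu_lY_l$ and $nY_l=T_{l-1}Y_{l-1}+T_lY_{l+1}$. Here $T_0=d^{-1/2}$, and for $l\ge1$

$$
\text{2d: }\ \nu_l=l^2,\ \ T_l=\tfrac12;\qquad
\text{3d: }\ \nu_l=\tfrac12l(l+1),\ \ T_l=\frac{l+1}{\sqrt{(2l+1)(2l+3)}} .
$$

In both cases $T_l$ is nonincreasing, $\nu_2\ge3$ and $\nu_3\ge6$.

With $v={\rm Pe}(1-\rho)$, the $l=0$ equation is $\kappa\chi_0=vT_0\chi_1$. Using it to eliminate $\chi_0$ leaves

$$
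M_1\chi_1+\kappa vT_1\chi_2=0,\qquad
M_l\chi_l+\kappa v(T_{l-1}\chi_{l-1}+T_l\chi_{l+1})=0\quad(l\ge2),\tag{S7}
$$

where $M_1=dP/du-\kappa^2$ and $M_l=\nu_l-\kappa^2$ for $l\ge2$.

This symmetric tridiagonal matrix is positive definite at $\kappa=0$. Its expectation in a null vector is a real quadratic in $\kappa$ with roots of opposite sign, so every $\kappa$ is real. If $\chi_1=0$ the recursion gives $\chi=0$, so we may normalize $\chi_0=1$.

We need the sign of

$$
\beta=\langle\tilde\chi\tilde\chi^*\rangle=\sum_{l\ge1}(-1)^l\chi_l^2 .
$$

*For the slowest mode, $\beta<0$ whenever $\rho\ge1/2$.* At the smallest positive root $\kappa$ the matrix is positive semidefinite. Its $2\times2$ minors then give $M_l>0$ and $c_1\le1$, where

$$
c_l=\kappa vT_l/\sqrt{M_lM_{l+1}} .
$$

For $\rho\ge1/2$ we have $dP/du\le1$, so $M_1/M_l\le1/\nu_l$. It follows that $c_l\le c_1\sqrt{M_1/M_3}\le1/\sqrt6$ for all $l\ge2$.

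Put $\xi_l=\sqrt{M_l}\,|\chi_l|$. Equation (S7) implies $\xi_l\le c_{l-1}\xi_{l-1}+c_l\xi_{l+1}$, and for $l\ge3$ both coefficients are below $1/2$. The sequence $\xi_2,\xi_3,\dots$ is therefore convex. It tends to zero, so it is nonincreasing.

The inequality at $l=2$ now gives $\xi_2\le\xi_1/(1-1/\sqrt6)<\sqrt3\,\xi_1$. Since $M_2\ge3M_1$ and the $M_l$ increase,

$$
|\chi_1|>|\chi_2|\ge|\chi_3|\ge\cdots,
$$

and the alternating sum is negative. For $d=1$, simply $\beta=-\chi_1^2$.

### Location and order of the transitions

Let $y$ be the distance from the slab center. Far from both interfaces,

$$
f_s\simeq\rho_+-e_1\chi-e_2\chi^*,\qquad e_{1,2}=a\,e^{-\kappa(\varphi L/2\mp y)},\quad a>0 .
$$

Then $\rho'\simeq-\kappa(e_1-e_2)$, and

$$
B-\rho^2\simeq\beta(e_1^2+e_2^2)+2e_1e_2\langle\tilde\chi^2\rangle ,
$$

where $e_1e_2$ is independent of $y$. The same expansion holds in the gas with $a<0$ and the corresponding width. Consequently

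$$
B=\rho^2+o(\rho-\rho_\pm),\qquad
k=q+(1-\rho)\beta\,(\rho-\rho_\pm)+o(\rho-\rho_\pm).\tag{S8}
$$

Substitution in Eq. (6) yields Eq. (11), with

$$
D_\pm=\rho^2+\bar q-\Big(1+\frac RG\Big)q,\qquad
\alpha_\pm=2\rho+\Big(1+\frac RG\Big)\big[2\rho-1-(1-\rho)\beta\big]+\frac{qR}{G^2}\frac{\partial G}{\partial\rho},\tag{S9}
$$

both evaluated at $\rho_\pm$. Finite-size shifts of $\bar q$ and of the plateau densities are independent of $X$. They vanish as $L\to\infty$ and are absorbed in $\varepsilon_L$.

*The ratio $R/G$ increases strictly from 1 to $\infty$ with $\varepsilon$.* Put $h=e^{\varepsilon U}-1$. Then $G/R$ is the mean of $\omega=1/[1+(1-\rho)h]$ under the weight $h/R$, and

$$
\partial_\varepsilon(G/R)={\rm E}[\partial_\varepsilon\omega]+{\rm Cov}(\omega,\partial_\varepsilon\ln h).
$$

The first term is negative. The second is nonpositive, because $\omega$ decreases with $U$ while $\partial_\varepsilon\ln h=U/(1-e^{-\varepsilon U})$ increases. The limits follow from $\omega\to1$ as $\varepsilon\to0$ and from $G\le2w/(1-\rho)$.

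Thus $D_\pm$ decreases strictly from $\rho_\pm^2+\bar q-2q_\pm$ to $-\infty$. For the liquid the initial value is positive, since $\rho_+>1/2$ and $\bar q>q_+$. So $\varepsilon_+$ exists and is unique. For the gas, positivity is Eq. (10), which requires $\rho_->1/2$ because $\bar q<q_-$.

From gas to liquid, the left side of Eq. (8) decreases, as $\partial G/\partial\rho>0$, and the right side increases. Hence $\varepsilon_-<\varepsilon_+$. When $D_-<0<D_+$, $D$ changes sign across the interface and there is a stable pinned state.

Wherever a threshold exists we have $\rho_\pm>1/2$, and hence $\beta<0$. Every term of $\alpha_\pm$ is then positive. Near wetting, the condition $D=0$ reads

$$
2a\,e^{-\kappa\varphi L/2}\cosh\kappa X\simeq D_+(\varepsilon)/\alpha_+ .\tag{S10}
$$

Solutions with $X\ne0$ exist only on the side where the wet state is unstable. They are stable because $D$ increases with $\rho$. Equations (12) and (13) follow, with $\ell=\varphi L/2-|X|$. In the gas, $\rho-\rho_-\simeq-D_-/\alpha_-$ gives in the same way a vapor film that diverges logarithmically as $\varepsilon\downarrow\varepsilon_-$.

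### Two orientations and membranes of finite thickness

For $d=1$, write $f=\rho+mn$ and $j=J+{\rm Pe}\,kn$. Then

$$
B=\rho^2-m^2,\qquad P=u+\lambda k,\qquad C=B+\lambda k^2 .
$$

Where $V$ is constant and $J=0$, the steady equations are

$$
u'={\rm Pe}\,m,\qquad m'={\rm Pe}(q-k),\qquad \lambda k'=-u' .
$$

They imply $B'=2ku'$, so this $k$ is the one in Eq. (6).

*Uniqueness for a thin membrane.* Along a free slab, $k=(P-u)/\lambda$ decreases with $\rho$. At the density maximum $m'\le0$, so $k\ge q>0$ there, and $k>0$ everywhere. Hence $B=C-\lambda k^2$ increases with $\rho$, while $(1+R/G)k$ decreases. So $D$ is strictly increasing in $\rho$ and has at most one zero on each interface.

*The symmetry-breaking mode.* Consider a rectangular barrier of any width. Label the two sides of the face $x=w$ by "in" and "out". The fields $\mu$, $m/\rho$ and $k$ are continuous there, and

$$
r\equiv\rho_{\rm out}/\rho_{\rm in}=1+(1-\rho_{\rm out})(e^\varepsilon-1).
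$$

It follows that

$$
P_{\rm out}=P_{\rm in}+u_{\rm out}-u_{\rm in},\qquad C_{\rm out}=r^2C_{\rm in}+(1-r^2)\lambda k^2 .
$$

We vary these relations, using $\delta u=\rho\,\delta\mu$, $\delta\ln r=-(\rho_{\rm out}-\rho_{\rm in})\delta\mu$ and $\lambda\,\delta k=\delta P_{\rm in}-\rho_{\rm in}\delta\mu$. The result is

$$
\delta P_{\rm out}-\delta P_{\rm in}=(\rho_{\rm out}-\rho_{\rm in})\,\delta\mu,
$$

$$
\delta C_{\rm out}=r^2\delta C_{\rm in}+2k(1-r^2)\,\delta P_{\rm in}+2Z\,(\delta P_{\rm out}-\delta P_{\rm in}),
$$

where

$$
Z=(1+r)k-B_{\rm out}.\tag{S11}
$$

Take a symmetric steady state with $m\ne0$ at the face, and a static mirror-odd perturbation carrying a current $J$. By symmetry $\delta P=\delta C=0$ at $x=0$ and $x=L/2$. Let $N=\int\rho\,dx$ and $I=\int dx/(1-\rho)$, taken over $(0,w)$ for "in" and over $(w,L/2)$ for "out". Equations (2) give, at the face,

$$
\delta P_{\rm in}=-JI_{\rm in},\quad \delta C_{\rm in}=-2JN_{\rm in},\quad
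\delta P_{\rm out}=JI_{\rm out},\quad \delta C_{\rm out}=2JN_{\rm out}.
$$

In each region one may add the translation mode, which changes $\delta\mu$ at the face but not $\delta P$ or $\delta C$. Also, $(\mu,P,C)$ are valid local coordinates when $m\neq0$. The first matching condition therefore only fixes $\delta\mu$, and it shows that $J=0$ gives the trivial solution. The second shows that a nontrivial mode exists if and only if

$$
Z\,(I_{\rm out}+I_{\rm in})=N_{\rm out}+r^2N_{\rm in}-k(r^2-1)I_{\rm in}.\tag{S12}
$$

This is exact at finite $L$. For $L\to\infty$ in the wet state, $P_{\rm out}$ and $C_{\rm out}$ tend to their coexistence values $P_{\rm co}$ and $C_{\rm co}$, and $N_{\rm out}/I_{\rm out}\to\bar q$. We obtain Eq. (15). If then $w\to0$, the outer fields become those of the bulk liquid and $r=R/G$, which gives Eq. (8).

*Two special heights.* At $\varepsilon=2\ln[\rho_+/(1-\rho_+)]$, the state with $f=\rho_+$ outside and $f=1-\rho_+$ inside has uniform $\mu$, $\psi$ and $j$. It solves Eq. (S3) for any $w$. Its face values are $k=q_+$ and $r=\rho_+/(1-\rho_+)$, so $Z=q_+$, the limit of $\bar q$ as $\varphi\to1$.

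As $\varepsilon\to\infty$, the interior fields are $O(e^{-\varepsilon})$, so $k\to0$. The outer face then has

$$
\rho_{\rm out}\to\rho_w=1-e^{-P_{\rm co}},\qquad m_{\rm out}\to-\sqrt{\rho_w^2-C_{\rm co}} .
$$

The interior equations become linear: $\rho'={\rm Pe}\,m$, $\rho''=\lambda(\rho-k)$ and $\lambda k'=-\rho'$. Their symmetric solution has $\rho'\propto\sinh\Omega x$, with $\Omega=\sqrt{1+\lambda}$. At the face, therefore,

$$
\frac{k}{\rho_{\rm in}}\to1+\frac{\Omega}{\rm Pe}\coth(\Omega w)\,\frac{|m_{\rm out}|}{\rho_w}.
$$

The matching condition has the form $(P_{\rm co}-u_{\rm out})/\lambda=O(e^{-\varepsilon})$, with a right side smooth in $u_{\rm out}$. By the implicit function theorem this solution persists for all large $\varepsilon$. Since $rk=\rho_{\rm out}k/\rho_{\rm in}$ and $B_{\rm out}\to C_{\rm co}$,

$$
Z(\infty,w)=\rho_w-C_{\rm co}+\sqrt{1+1/\lambda}\,\coth(\Omega w)\sqrt{\rho_w^2-C_{\rm co}} .\tag{S13}
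$$

For $z=4/5$ in Eq. (S2), $C_{\rm co}\approx0.9202$ and $\rho_w\approx0.9686$, so $Z(\infty,1)\approx0.188$. This lies between $q_+\approx0.056$ and $q_-\approx0.249$, and it equals $\bar q$ at $\varphi\approx0.048$.
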